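\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\ap}{\mathrm{AP}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\rhoL}{\rho^{\mathrm{L}}}
\newcommand{\rhoR}{\rho^{\mathrm{R}}}

\title{Tight Guarantees for Anonymous Pricing\\ in Large and Finite Markets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller posts one price for $k$ identical units to unit-demand agents with independent quasi-regular values, and no agent accounts for more than an $\epsilon$ share of the optimal revenue. We show that the worst-case ratio of optimal revenue to posted-price revenue is $2+\Theta(1/k+\ln(1+\epsilon k))$ for all $k$ and $\epsilon$. As $k\to\infty$ and $\epsilon k\to0$, it equals $2+(1+o(1))(\frac1{2k}+\epsilon k)$. The best previous bound was $2+O(k^{-1/2}+(\epsilon k)^{1/3})$. We also determine the exact limit of the ratio when $k$ is fixed and when $\epsilon k$ is fixed. The results hold whether an agent's share is measured by her stand-alone revenue or by the loss from removing her.
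\end{abstract}

{\small
\noindent\textbf{Keywords---} anonymous pricing, multi-unit auctions, large markets, tight approximation

\noindent\textbf{JEL---} D42, D44, D47}

\section{Introduction}

A seller with one item loses only a constant factor of revenue by quoting the same price to everyone. For independent regular values, \citet{AHNPY19} bound this factor by $e$, and \citet{JLQTX19,JLTX20} show that it is about $2.62$. With $k$ units the factor becomes $\Theta(\log k)$ \citep{HR09,JJLZ22}.

\citet{JL26a} restore a constant guarantee by assuming that each agent alone can generate at most an $\epsilon$ share of the optimal revenue. They fix $k$, send $\epsilon$ to zero, and place the worst-case ratio between $2$ and $2+O(1/\sqrt k)$. In a sequel, \citet{JL26b} assume only that removing an agent costs at most an $\epsilon$ share, and they prove the finite-market bound $2+O(k^{-1/2}+(\epsilon k)^{1/3})$.

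Neither error term comes with a matching lower bound. These results therefore do not tell a seller with a given inventory and a given customer base how much price discrimination can be worth. A capped version of the instance of \citet{HR09} shows that the answer must involve the product $\epsilon k$.

\begin{example}\label{ex}
Fix $x\in[1,k]$. There are $k$ agents, and agent $j$ has the deterministic value $\min\{x,k/j\}$. At most $k/p$ agents accept a price $p$, so an anonymous price earns at most $k$. Charging every agent her value earns at least $k\max\{1,\ln x\}$. Each agent's share is thus at most $\epsilon=x/k$, and the revenue ratio is at least $\ln(\epsilon k)$.
\end{example}

We determine how the worst-case ratio depends on $k$ and $\epsilon$ jointly. Both known error terms can be improved: the correct ones are $\frac1{2k}$ and $\epsilon k$.

\subsection{Results and Techniques}

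Let $\rho(k,\epsilon)$ be the worst-case ratio over quasi-regular instances, under either of the two large market assumptions.

\medskip
\noindent\textbf{Main Theorem.} \emph{For all $k\ge1$ and $\epsilon\in(0,1]$, we have $\rho(k,\epsilon)=2+\Theta(\frac1k+\ln(1+\epsilon k))$. If $k\to\infty$ and $\epsilon k\to0$, then
\[
\rho(k,\epsilon)=2+(1+o(1))\Big(\frac1{2k}+\epsilon k\Big).
\]
For each fixed $k$, the limit as $\epsilon\to0$ is an explicit integral $\rho_k=2+\frac1{2k}+O(k^{-3/2})$.}
\medskip

When $\epsilon k$ is held constant, the ratio converges to a limit given by a linear integral equation (Theorem~\ref{thm:critical}). With no large market assumption, our bounds sharpen $\Theta(\log k)$ to $\ln k+O(1)$. The proofs rest on three ideas.

\medskip\noindent\textbf{Averaging over prices.}
Normalize the revenue of the best anonymous price to $k$, and charge the optimal mechanism a shadow cost of one per unit. The optimal revenue is then at most $k$ plus the total profit. We show that the logarithm of one plus an agent's profit is at most her average revenue over a fixed distribution of prices (Lemma~\ref{lem:log}). The curvature of the logarithm produces the term $\epsilon k$.

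\medskip\noindent\textbf{Stock-outs as a variance.}
Stock-outs can cost a fraction of order $1/\sqrt k$ of the revenue at one price, but only in a price window of width about $1/\sqrt k$. To leading order, the average loss is half the variance of the mean of $k$ exponential variables, which is $\frac1{2k}$ (Proposition~\ref{prop:moments}).

\medskip\noindent\textbf{Removal losses as profits.}
The loss from removing an agent is her profit at the random shadow cost set by her rivals. In any instance with ratio at least $2$, small agents and large supply, this cost rarely exceeds $1+O(k^{-2})$ (Lemma~\ref{lem:sharp}). This is why the two assumptions have the same leading terms.

\subsection{Related Work}

The closest work is \citet{JL26a,JL26b}. The first paper supplies our model, the Poisson description of demand, and the limiting instance in which all relevant prices earn the same revenue. Our $\rho_k$ is the optimal revenue of that instance. They evaluate it for $k=1$ and bound it through the ex ante relaxation for $k\ge2$. The second paper introduces the removal-based assumption, observes that $\epsilon k$ must be controlled, and notes that its exponent $1/3$ is not claimed to be optimal. It also treats lists of several prices, which we do not consider. Earlier, \citet{JJLZ22} remarked that a continuum of small agents yields a constant gap.

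The comparison with triangular distributions is due to \citet{AHNPY19}, and \citet{FJ25} develop the quasi-regular class. Poisson comparisons for $k$-unit pricing appear in \citet{Y11}. \citet{BCW22} obtain a factor of $2$ for uniform pricing from common support and concave profits. \citet{CLPV25} study a different large market, in which many agents share one fixed distribution.

\section{Model}

There are $k\ge1$ identical units and finitely many unit-demand agents with quasilinear utility. The values $v_i\ge0$ are independent with known distributions $F_i$. We write $F$ for the instance, $F_{-i}$ for the instance without agent $i$, and $d_i(p)=\Pr[v_i\ge p]$.

\paragraph{Mechanisms}
Let $\opt(F)$ be the supremum of expected revenue over Bayesian incentive compatible, interim individually rational mechanisms. An anonymous price $p$ earns
\[
\ap(p,F)=p\cdot\E\min\{\#\{i:v_i\ge p\},k\},
\]
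and $\ap(F)=\sup_p\ap(p,F)$. We consider instances with $0<\ap(F)<\infty$.

\paragraph{Revenue Curves}
We index revenue by the inverse price $t=1/p$ and write $r_i(t)=d_i(1/t)/t$.

\begin{definition}[Quasi-regularity]
$F_i$ is quasi-regular if $p\,d_i(p)/(1-d_i(p))\in[0,\infty]$ is nonincreasing in $p>0$.\footnote{If $F_i$ has a density, lowest value $\underline v$ and virtual value function $\phi$, this quantity is $\underline v/F_i(p)-\E[\phi(v_i)\mid v_i\le p]$. The definition thus covers the distributions with increasing conditional expected virtual value \citep{FJ25,JL26a}. It includes all regular distributions.}
\end{definition}

The monopoly profit from agent $i$ at unit cost $c\ge0$ is
\[
\pi_i(c)=\sup_{p\ge0}\,(p-c)\,d_i(p).
\]
This function is nonnegative, convex, nonincreasing and $1$-Lipschitz, and $\pi_i(0)\le\ap(F)$. Let $q_i(c)$ be minus its right derivative. Since $\pi_i$ is the conjugate of the ironed revenue curve, $q_i(c)$ is the probability that the ironed virtual value of agent $i$ exceeds $c$. Let $N(c)$ count the agents whose ironed virtual value exceeds $c$, and let $N_{-i}(c)$ be the count without agent $i$.

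\begin{lemma}[\citealp{M81,BR89}]\label{lem:myerson}
\[
\opt(F)=\sum_i\pi_i(\infty)+\int_0^\infty\E\min\{N(c),k\}\dd c.
\]
\end{lemma}

The first sum is revenue from arbitrarily high prices and vanishes for bounded values. Appendix~\ref{apx} accounts for it. Bounding the integrand by $k$ below $c$, and by $\sum_iq_i$ above $c$, gives the Lagrangian form of the ex ante relaxation:
\begin{equation}\label{eq:lagrange}
\opt(F)\le kc+\sum_i\pi_i(c)\qquad(c\ge0).
\end{equation}

\paragraph{Large Markets}
Let $\Delta_i=\opt(F)-\opt(F_{-i})$.

\begin{definition}[Large and Replaceable Markets]
Let $\epsilon\in(0,1]$. An instance is \emph{$\epsilon$-large} if $\pi_i(0)\le\epsilon\,\opt(F)$ for all $i$. It is \emph{$\epsilon$-replaceable} if $\Delta_i\le\epsilon\,\opt(F)$ for all $i$.
\end{definition}

These are the assumptions of \citet{JL26a} and \citet{JL26b}, respectively. Let $\rhoL(k,\epsilon)$ and $\rhoR(k,\epsilon)$ be the suprema of $\opt(F)/\ap(F)$ over the quasi-regular instances of each kind. Both are nondecreasing in $\epsilon$. By Lemma~\ref{lem:myerson},
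\begin{equation}\label{eq:Delta}
\Delta_i=\pi_i(\infty)+\int_0^\infty q_i(c)\Pr[N_{-i}(c)<k]\dd c.
\end{equation}
The probability in the integrand is nondecreasing in $c$ and at least $\Pr[N(c)<k]$. Hence
\begin{equation}\label{eq:sandwich}
\pi_i(c)\Pr[N(c)<k]\le\Delta_i\le\pi_i(0)\qquad(c\ge0).
\end{equation}
In particular, $\rhoL\le\rhoR$. At $\epsilon=1$ neither assumption restricts the instance.

\section{Approximation of Anonymous Pricing}

To state the results, let
\[
h(y)=\tfrac1k\,\E\min\{\Poi(ky),k\}
\]
be the fraction of the supply sold when demand is Poisson with mean $ky$. It is a strictly concave increasing bijection from $[0,\infty)$ to $[0,1)$ with $h'(0)=1$. Thus $b(t)=h^{-1}(t)/t$, with $b(0)=1$, is continuous and strictly increasing on $[0,1)$. Define
\begin{equation}\label{eq:rhok}
S(t)=\int_0^tu\dd b(u)=h^{-1}(t)-\int_0^tb(u)\dd u,
\qquad
\rho_k=2+\int_0^1\frac{h(S(t))}{t^2}\dd t.
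\end{equation}

\begin{theorem}\label{thm:main}
Let $\rho$ be either $\rhoL$ or $\rhoR$. The following hold with absolute implied constants.
\begin{enumerate}
\item[(a)] For every $k\ge1$, $\lim_{\epsilon\to0}\rho(k,\epsilon)=\rho_k$. Moreover,
\[
2<\rho_k\le2+\frac1{\sqrt2\,k}
\qquad\text{and}\qquad
\Big|\rho_k-2-\frac1{2k}\Big|\le\frac3{k^{3/2}}.
\]
\item[(b)] There are constants $k_0$ and $x_0>0$ such that, for $k\ge k_0$ and $\epsilon k\le x_0$,
\[
\rho(k,\epsilon)=2+\Big(\frac1{2k}+\epsilon k\Big)\Big(1+O\big(k^{-1/2}+\epsilon k\big)\Big).
\]
\item[(c)] For all $k\ge1$ and $\epsilon\in(0,1]$,
\[
\rho(k,\epsilon)=2+\Theta\Big(\frac1k+\ln(1+\epsilon k)\Big).
\]
In addition, $\ln k\le\rho(k,1)\le\ln(k+2)+5$.
\end{enumerate}
The lower bounds hold already for regular distributions with bounded support.
\end{theorem}

For $k=1$, formula \eqref{eq:rhok} is the constant $2.4762\ldots$ of \citet{JL26a}. Part~(a) replaces their $O(1/\sqrt k)$ term by its true size. Parts~(b) and~(c) should be compared with the following bound, which our proofs do not use.

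\begin{proposition}[\citealp{JL26b}, the case of one price]
For regular $\epsilon$-replaceable instances with finite means and $\epsilon k\le[2(2+\sqrt2)]^{-3}$,
\[
\frac{\opt(F)}{\ap(F)}\le\frac2{1-k^k/(e^kk!)}+8(2+\sqrt2)(\epsilon k)^{1/3}.
\]
\end{proposition}

Because our bounds are two-sided, they also show that a larger supply first improves the guarantee and then worsens it.

\begin{corollary}\label{cor}
Along any sequence of pairs $(k,\epsilon)$, the ratio $\rho(k,\epsilon)$ is bounded if and only if $\epsilon k$ is bounded. It tends to $2$ if and only if $k\to\infty$ and $\epsilon k\to0$. As $\epsilon\to0$, we have $\min_k\rho(k,\epsilon)=2+(1+o(1))\sqrt{2\epsilon}$, and the minimizing supply is $(1+o(1))/\sqrt{2\epsilon}$.
\end{corollary}

In the upper bounds, $F$ is a quasi-regular instance with $\ap(F)\le k$, and we write
\begin{gather*}
\alpha=\frac{\opt(F)}k,\qquad \sigma=\max_i\pi_i(1),\qquad\Delta=\max_i\Delta_i,\\
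\Pi(c)=\frac1k\sum_i\pi_i(c),\qquad Q(c)=\frac1k\sum_iq_i(c).
\end{gather*}
When values are scaled so that $\ap(F)=k$, the ratio of the instance is $\alpha$.

Sections~\ref{sec:poisson} and~\ref{sec:tri} develop the tools. Sections~\ref{sec:universal} and~\ref{sec:asymptotic} prove the upper bounds of Theorem~\ref{thm:main} for $\rhoR$, and Appendix~\ref{apx:lower} proves the lower bounds for $\rhoL$. Section~\ref{sec:critical} treats constant $\epsilon k$.

\subsection{Poisson Demand}\label{sec:poisson}

Let $Y$ be the mean of $k$ independent unit exponential variables. Then $h'(y)=\Pr[\Poi(ky)<k]=\Pr[Y>y]$. Therefore
\[
1-h(y)=\E(Y-y)^+,\qquad g(y):=y-h(y)=\E(y-Y)^+ .
\]
The function $g$ measures unserved demand, and it is increasing and convex. Splitting $\Poi(ky)$ into $k$ independent $\Poi(y)$ variables and capping each at one gives $h(y)\ge1-e^{-y}$. Together with $yg'(y)\le g(2y)$, this yields
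\begin{equation}\label{eq:g}
g(y)\le y^2/2,\qquad g'(y)\le2y,\qquad b(1/2)\le2\ln2.
\end{equation}

The first inequality of the next lemma is classical \citep{H56}, and the second is an estimate of Stein--Chen type \citep{BHJ92}. Appendix~\ref{apx} proves both.

\begin{lemma}\label{lem:poisson}
Let $N$ be a sum of independent Bernoulli variables, each with mean at most $\bar p$, and let $\E N=ky$. Then
\[
0\le\tfrac1k\,\E\min\{N,k\}-h(y)\le2\bar p\sqrt{\min\{y,1\}/k}.
\]
\end{lemma}

Apply the first inequality to the demand at price $1/t$. Since $\ap(1/t,F)\le k$, the expected demand is at most $kh^{-1}(t)$. That is,
\begin{equation}\label{eq:feasible}
\sum_ir_i(t)\le k\,b(t)\qquad(0<t<1).
\end{equation}
The average excess of $b$ over one is
\[
\beta_k=\int_0^1(b(t)-1)\dd t.
\]
Tonelli's theorem gives $\int_0^1S(t)t^{-2}\dd t=\int_0^1(1-u)\dd b(u)=\beta_k$. The next proposition shows that this is finite, so
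\begin{equation}\label{eq:rhobeta}
\rho_k=2+\beta_k-\int_0^1\frac{g(S(t))}{t^2}\dd t.
\end{equation}

\begin{proposition}\label{prop:moments}
Let $D(t)=h^{-1}(t)-t=t(b(t)-1)$. For every $k\ge1$,
\[
\int_0^1D(t)\dd t=\frac1{2k},\qquad
\int_0^1\frac{D(t)}{t^2}\dd t\le\frac1k,\qquad
\frac1{2k}\le\beta_k\le\min\Big\{\frac1{\sqrt2\,k},\ \frac1{2k}+\frac1{k^{3/2}}\Big\}.
\]
Moreover, $\rho_k$ satisfies the inequalities in Theorem~\ref{thm:main}(a).
\end{proposition}

\begin{proof}
Let $Y'$ be an independent copy of $Y$. The difference $W=Y'-Y$ is symmetric, with $\E W^2=2/k$ and $\E W^4=12/k^2+12/k^3\le24/k^2$. Substitute $t=h(y)$, so that $D(t)=g(y)$ and $\mathrm dt=\Pr[Y'>y]\dd y$. Tonelli's theorem and Jensen's inequality give
\begin{align*}
\int_0^1D\dd t&=\int_0^\infty gh'\dd y=\tfrac12\E(W^+)^2=\frac1{2k},\\
\int_0^1D^2\dd t&=\int_0^\infty g^2h'\dd y\le\tfrac13\E(W^+)^3\le\tfrac16\sqrt{\E W^2\,\E W^4}\le\frac5{4k^{3/2}},\\
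\int_0^1(1-t)^2D\dd t&=\tfrac13\int_0^\infty g'\,(1-h)^3\dd y\le\tfrac1{12}\E(W^+)^4\le\frac1{k^2}.
\end{align*}

Next let $X\sim\Poi(ky)$, so that $g'(y)=\Pr[X\ge k]$. We have
\begin{align*}
h(y)&=y\Pr[X\le k-2]+\Pr[X\ge k],\\
y\Pr[X\ge k-1]&=\tfrac1k\E[X\mathbf 1\{X\ge k\}]\ge\Pr[X\ge k].
\end{align*}
Multiplying the first line by $\Pr[X\ge k-1]$ and using the second gives $h(y)\Pr[X\ge k-1]\ge\Pr[X\ge k]$. Equivalently, $g'(y)(1/h(y)-1)\le\Pr[X=k-1]$. Hence
\[
\int_0^1\frac D{t^2}\dd t=\int_0^\infty g'(y)\Big(\frac1{h(y)}-1\Big)\dd y\le\int_0^\infty\Pr[\Poi(ky)=k-1]\dd y=\frac1k.
\]

Now $\beta_k=\int_0^1D/t\dd t\ge\frac1{2k}$. By Cauchy--Schwarz, $\beta_k^2\le\frac1{2k}\cdot\frac1k$ and
\[
\beta_k-\frac1{2k}=\int_0^1\frac{(1-t)D}t\dd t\le\Big(\frac1{k^2}\cdot\frac1k\Big)^{1/2}.
\]
Finally, $D$ is increasing, so $D(1/2)\le2\int_0^1D\dd t=1/k$. Using $S\le D$ and \eqref{eq:g}, and splitting the integral at $1/2$, we obtain
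\[
0\le\int_0^1\frac{g(S)}{t^2}\dd t\le\frac12\int_0^1\frac{D^2}{t^2}\dd t\le\frac12\Big(\frac1{k^2}+\frac5{k^{3/2}}\Big)\le\frac3{k^{3/2}}.
\]
The estimates on $\rho_k$ follow from \eqref{eq:rhobeta}, and $\rho_k>2$ because $S>0$ on $(0,1)$.
\end{proof}

\subsection{Comparison with Triangular Instances}\label{sec:tri}

Quasi-regularity says that $1/r_i(t)-t$ is nonincreasing in $t$. Thus
\begin{equation}\label{eq:qr}
r_i(t)\ge\frac{r_i(u)}{1+r_i(u)(t-u)}\qquad(0<u\le t).
\end{equation}
This is the triangular comparison of \citet{AHNPY19}, written in inverse prices. In these coordinates it can be integrated.

\begin{lemma}\label{lem:log}
For every quasi-regular agent and every $c>0$, we have $q_i(c)\le d_i(c)$ and
\[
\ln\Big(1+\frac{\pi_i(c)}c\Big)\le\int_0^{1/c}r_i(t)\dd t,
\qquad
q_i(c)+\frac{\pi_i(c)}c\le\Big(1+\frac{\pi_i(c)}c\Big)d_i(c).
\]
\end{lemma}

\begin{proof}
Take a price $p=1/u\ge c$, and note that $r_i(u)(1/c-u)=(p-c)d_i(p)/c$. Integrating \eqref{eq:qr} over $[u,1/c]$ gives $\int_0^{1/c}r_i\dd t\ge\ln(1+(p-c)d_i(p)/c)$. The supremum over $p$ is the logarithmic inequality. Evaluating \eqref{eq:qr} at $t=1/c$ gives
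\begin{equation}\label{eq:pd}
p\,d_i(p)\le(c+\pi_i(c))\,d_i(c).
\end{equation}
Choose prices $p_m\ge c$ with $(p_m-c)d_i(p_m)\to\pi_i(c)$ and such that $d_i(p_m)$ has a limit $\bar d$. Then $\pi_i(c+\delta)\ge\pi_i(c)-\delta\bar d$ for all $\delta>0$, so $q_i(c)\le\bar d\le d_i(c)$. Also $p_md_i(p_m)\to\pi_i(c)+c\bar d\ge\pi_i(c)+cq_i(c)$. Substituting this in \eqref{eq:pd} proves the last inequality.
\end{proof}

Our lower bounds use agents for whom \eqref{eq:qr} is tight.

\begin{definition}[Triangular Agents]
For $r>0$ and $u\in[0,1]$ with $ru\le1$, the agent $(r,u)$ has revenue $r/(1+r(t-u))$ at inverse prices $t\ge u$, and zero at $t<u$.
\end{definition}

This agent is regular, with monopoly revenue $r$ and profit $\pi(c)=r(1-cu)^+$. If $u>0$, her highest value is $1/u$ and has probability $ru$. We call an agent $(r_0,1)$ a \emph{filler}. Fillers reject all prices above one, and a price of at most one earns at most $k$. Adding fillers therefore does not increase $\max\{\ap(F),k\}$.

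\begin{lemma}\label{lem:fill}
Let $T=\{(r_j,u_j)\}_j$ be a finite family of triangular agents, and let $S_T(t)=\frac1k\sum_{j:u_j\le t}r_ju_j$. Fix $r_0\in(0,1]$. As the number of added fillers $(r_0,1)$ grows, $\opt/k$ has a limit that is at least
\[
1+\frac1k\sum_jr_j(1-u_j)-\int_0^1\frac{g(S_T(t))}{t^2}\dd t.
\]
\end{lemma}

\begin{proof}
In Lemma~\ref{lem:myerson}, the integral over $[0,1)$ tends to $k$, and the remaining terms do not depend on the fillers. By Lemma~\ref{lem:poisson}, those terms divided by $k$ are at least
\[
\Pi(\infty)+\int_1^\infty h(Q(c))\dd c=\Pi(1)-\int_1^\infty g(Q(c))\dd c.
\]
Here $\Pi(1)=\frac1k\sum_jr_j(1-u_j)$, and $Q(c)=S_T(1/c)$ for almost every $c>1$.
\end{proof}

\subsection{Universal Upper Bounds}\label{sec:universal}

We first bound $\alpha$ in terms of the largest profit $\sigma$.

\begin{proposition}\label{prop:upper}
For every $k\ge1$ and every quasi-regular instance with $\ap(F)\le k$:
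\begin{enumerate}
\item[(i)] $\alpha\le1+(1+\sigma/2)(1+\beta_k)$;
\item[(ii)] $\alpha\le5+\ln(2+\sigma)$;
\item[(iii)] $\alpha\le\rho_k+6\sqrt\sigma$ if $\sigma\le1$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) For $c\ge1$ we have $\pi_i(c)/c\le\sigma$. Also $z\le(1+z/2)\ln(1+z)$ for all $z\ge0$. Summing the logarithmic inequality of Lemma~\ref{lem:log} and applying \eqref{eq:feasible} gives
\begin{equation}\label{eq:Pi}
\Pi(c)\le(1+\sigma/2)\,\Pi^*(c),\qquad\text{where }\ \Pi^*(c)=c\int_0^{1/c}b(t)\dd t.
\end{equation}
Since $\Pi^*(1)=1+\beta_k$, the claim follows from \eqref{eq:lagrange} at $c=1$.

\medskip
(ii) Let $z=1/(2+\sigma)$. Take a price $1/u\ge1$ and put $r=r_i(u)$. Its sale probability is $ru\le1$, and its profit at cost one is $r(1-u)\le\sigma$. Hence $r\le1+\sigma$. If $u\le z$, then \eqref{eq:qr} gives $r\le2r_i(z)$. If $u>z$, then \eqref{eq:qr} and $r\le1/u$ give $r_i(t)\ge ru/t$ for $t\ge u$, so $\int_u^1r_i(t)/t\dd t\ge r(1-u)$. Combining the two cases,
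\[
\pi_i(1)\le2r_i(z)+\int_z^1\frac{r_i(t)}t\dd t.
\]
Sum over $i$ and use \eqref{eq:feasible}, \eqref{eq:g} and Proposition~\ref{prop:moments}. This gives $\Pi(1)\le4\ln2+\ln(1/z)+1/k$, and \eqref{eq:lagrange} completes the proof.

\medskip
(iii) We replace the fixed shadow cost by a random one. Let $Q^*(c)=S(1/c)$. Then $Q^*=-(\Pi^*)'$ and $\Pi^*(\infty)=1$. The function $Q^*$ decreases continuously from $\infty$ to $0$ on $(1,\infty)$, so $a(c)=h'(Q^*(c))$ is a distribution function on that interval. By Tonelli's theorem,
\[
\Pi(\infty)+\int_1^\infty aQ\dd c=\int\Pi\dd a,
\qquad
1+\int_1^\infty aQ^*\dd c=\int\Pi^*\dd a.
\]
Concavity gives $h(Q)\le h(Q^*)+a\cdot(Q-Q^*)$. By \eqref{eq:Pi} and $\Pi^*\le1+\beta_k\le2$, it follows that
\[
1+\Pi(\infty)+\int_1^\infty h(Q)\dd c\le2+\int_1^\infty h(Q^*)\dd c+\int(\Pi-\Pi^*)\dd a\le\rho_k+\sigma.
\]
By Lemmas~\ref{lem:myerson} and~\ref{lem:poisson}, $\alpha$ exceeds the left side by at most $2\int_1^\infty\bar q\sqrt Q\dd c$, where $\bar q(c)=\max_iq_i(c)$. Convexity of $\pi_i$ gives $\bar q(c)\le\min\{1,\sigma/(c-1)\}$, so $\int_1^\infty\bar q^{\,2}\dd c\le2\sigma$. Also $\int_1^\infty Q\dd c\le\Pi(1)\le3$. By Cauchy--Schwarz, the excess is at most $2\sqrt{6\sigma}\le5\sqrt\sigma$.
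\end{proof}

We now relate $\sigma$ to the removal loss. Since $\pi_i$ is $1$-Lipschitz, \eqref{eq:sandwich} gives
\begin{equation}\label{eq:sigma}
\sigma\le c-1+\frac\Delta{\Pr[N(c)<k]}\qquad(c>1).
\end{equation}
Because $q_i(c)\le d_i(c)$, the price $c$ sells out with probability at least $\Pr[N(c)\ge k]$. It earns at most $k$, so $\Pr[N(c)<k]\ge1-1/c$. Taking $c=1+\sqrt\Delta$, or $c\downarrow1$ if $\Delta=0$, we get
\begin{equation}\label{eq:crude}
\sigma\le\Delta+2\sqrt\Delta\le1+2\Delta.
\end{equation}

Let $F$ be $\epsilon$-replaceable with $\ap(F)=k$. Then $\alpha\ge1$ and $\Delta\le\epsilon k\alpha$. Proposition~\ref{prop:upper}(ii) and \eqref{eq:crude} give $\alpha\le5+\ln3+\ln(1+\epsilon k)+\ln\alpha$. Since $\ln\alpha\le\alpha/2$,
\begin{equation}\label{eq:logbound}
\alpha\le13+2\ln(1+\epsilon k).
\end{equation}
Consequently $\Delta$ and $\sigma$ tend to zero, uniformly over instances, as $\epsilon k\to0$. Proposition~\ref{prop:upper}(iii) now gives the upper bound in Theorem~\ref{thm:main}(a). Since $\sigma\le\ap(F)=k$ in every instance, Proposition~\ref{prop:upper}(ii) also gives $\rhoR(k,1)\le\ln(k+2)+5$.

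\subsection{Asymptotic Upper Bounds}\label{sec:asymptotic}

The square root in \eqref{eq:crude} is too weak for part~(b). It can be removed for the instances that matter.

\begin{lemma}\label{lem:sharp}
If $k$ exceeds an absolute constant, $\alpha\ge2$ and $\sigma\le1/10$, then
\[
\sigma\le(1+24/k)\,\Delta+O(k^{-2}).
\]
\end{lemma}

\begin{proof}
Let $c=1/h(3/2)$. We have $1-h(3/2)=\E(Y-3/2)^+\le8\,\E(Y-1)^4=O(k^{-2})$, so $c=1+O(k^{-2})$. By \eqref{eq:feasible}, $\sum_id_i(c)\le3k/2$. Summing the last inequality of Lemma~\ref{lem:log} gives
\[
Q(c)+\frac{\Pi(c)}c\le\frac32(1+\sigma)\le1.65.
\]
By \eqref{eq:lagrange}, $\Pi(c)\ge\alpha-c\ge2-c$. Hence $Q(c)\le3/4$ for large $k$. The count $N(c)$ has mean $kQ(c)$ and variance at most $kQ(c)$, so Chebyshev's inequality gives $\Pr[N(c)\ge k]\le12/k$. Substitute this in \eqref{eq:sigma}.
\end{proof}

Let $F$ be $\epsilon$-replaceable with $\ap(F)=k$, and put $x=\epsilon k$. Choose $k_0$ large enough for Lemma~\ref{lem:sharp}. Using \eqref{eq:crude} and \eqref{eq:logbound}, choose $x_0$ so small that $x\le x_0$ forces $\sigma\le1/10$.

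Suppose that $k\ge k_0$ and $x\le x_0$. We may assume $\alpha\ge2$. Proposition~\ref{prop:upper}(i), Lemma~\ref{lem:sharp} and $\Delta\le x\alpha$ give
\[
\alpha\le2+\beta_k+\frac{x\alpha}2\big(1+O(1/k)\big)+O(k^{-2}).
\]
As $\alpha$ is bounded by \eqref{eq:logbound}, this shows that $\alpha=2+O(1/k+x)$. Substituting back and applying Proposition~\ref{prop:moments}, we obtain
\[
\alpha\le2+\frac1{2k}+x+O\Big(k^{-3/2}+\frac xk+x^2\Big).
\]
This proves the upper bound in part~(b), and the upper bound in part~(c) for this range. If $k<k_0$ or $x>x_0$, then $1/k+\ln(1+x)$ is bounded away from zero, and the upper bound in part~(c) follows from \eqref{eq:logbound}.

\subsection{Critical Markets}\label{sec:critical}

We finally hold $\epsilon k$ fixed. For $\theta>0$ and $u\in[0,1]$, define
\[
s_\theta(u)=\min\Big\{\theta,\frac1u\Big\}\ \text{ for }\rhoL,
\qquad
s_\theta(u)=\min\Big\{\frac\theta{1-u},\frac1u\Big\}\ \text{ for }\rhoR.
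\]
This is the largest $r$ for which the agent $(r,u)$ has $\pi(0)\le\theta$ or $\pi(1)\le\theta$, respectively. Let $K_\theta(t,u)=1/(1+s_\theta(u)(t-u))$ for $u\le t$, and consider the equation
\begin{equation}\label{eq:volterra}
\int_u^1K_\theta(t,u)\,w_\theta(t)\dd t=1-u\qquad(0\le u\le1).
\end{equation}

\begin{theorem}\label{thm:critical}
In either case, \eqref{eq:volterra} has a bounded solution, unique up to null sets. Let $\Psi(\theta)=1+\int_0^1w_\theta(t)\dd t$. For every $x>0$, the equation $\Gamma=\Psi(x\Gamma)$ has a unique positive solution $\Gamma(x)$, and
\[
\lim_{k\to\infty}\rho(k,x/k)=\Gamma(x).
\]
\end{theorem}

\begin{proof}
We omit the subscript $\theta$ while it is fixed. The function $s$ is positive and Lipschitz, and $s(u)(t-u)$ is nonincreasing in $u$ on each branch of the minimum. Hence $\partial_uK$ is bounded and nonnegative. Both sides of \eqref{eq:volterra} vanish at $u=1$, so by differentiation it is equivalent to
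\[
w(u)=1+\int_u^1\partial_uK(t,u)\,w(t)\dd t\quad\text{for almost every }u.
\]
This Volterra equation has a unique bounded solution, given by its Neumann series. All terms of the series are nonnegative, so $w\ge1$.

\medskip\noindent\textbf{Upper bound for fixed $\theta$.}
Suppose that $\ap(F)\le k$ and that every agent has $\pi_i(0)\le\theta$ (for $\rhoL$) or $\pi_i(1)\le\theta$ (for $\rhoR$). Then $r_i\le s$ on $(0,1]$, and \eqref{eq:qr} gives $r_i(t)\ge r_i(u)K(t,u)$. By \eqref{eq:volterra}, $r_i(u)(1-u)\le\int_0^1wr_i\dd t$ for all $u$. Taking the supremum over $u$, and using \eqref{eq:lagrange} and \eqref{eq:feasible}, we get
\begin{equation}\label{eq:critup}
\alpha\le1+\int_0^1wb\dd t\le\Psi(\theta)+\|w\|_\infty\,\beta_k.
\end{equation}

\medskip\noindent\textbf{Lower bound for fixed $\theta$.}
We build a family $T$ of triangular agents one at a time, writing $A(t)=\sum_{j:u_j\le t}r_jK(t,u_j)$. At each step, take the smallest $u\in[0,1]$, no smaller than the previous choice, with $A(u)+s(u)\le k$, and add the agent $(s(u),u)$. From the latest choice onward, $A$ is continuous and nonincreasing. So the smallest such $u$ exists whenever some $u$ qualifies, and $A\le k$ is preserved. Each agent raises $A(1)$ by at least $\min s/(1+\max s)$, so the process stops. At that point $k-s(t)<A(t)\le k$ on $[0,1]$, and \eqref{eq:volterra} gives
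\begin{equation}\label{eq:greedy}
\sum_jr_j(1-u_j)=\int_0^1wA\dd t\ge(k-\max s)(\Psi(\theta)-1).
\end{equation}
Since $K(t,u)\ge u/t$, we have $S_T(t)\le tA(t)/k\le t$. Thus $g(S_T(t))\le g(h^{-1}(t))=D(t)$, and the integral in Lemma~\ref{lem:fill} is at most $1/k$. After adding enough fillers, we have an instance with
\begin{equation}\label{eq:critlow}
\ap(F)\le k,\qquad\opt(F)/k\ge\Psi(\theta)-o(1)\quad(k\to\infty).
\end{equation}
For $\rhoL$ we use fillers $(\min\{\theta,1\},1)$, so that $\pi_i(0)\le\theta$ for all agents. For $\rhoR$ we use at least $k+1$ fillers $(1,1)$. Then $N_{-i}(c)\ge k$ for all $c<1$, and \eqref{eq:Delta} gives $\Delta_i\le\pi_i(1)\le\theta$.

\medskip\noindent\textbf{The fixed point.}
Suppose a bounded $\tilde w\ge0$ satisfies \eqref{eq:volterra} with ``$\ge$''. Then the left side of \eqref{eq:greedy} is at most $\int_0^1\tilde wA\dd t\le k\int_0^1\tilde w\dd t$. Letting $k\to\infty$ gives $\Psi(\theta)-1\le\int_0^1\tilde w\dd t$. For $\lambda\ge1$ we have $K_\theta/\lambda\le K_{\lambda\theta}\le K_\theta$. We may therefore take $\tilde w=w_{\lambda\theta}$ at parameter $\theta$, and $\tilde w=\lambda w_\theta$ at parameter $\lambda\theta$. This gives
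\[
\Psi(\theta)\le\Psi(\lambda\theta)\le1+\lambda(\Psi(\theta)-1).
\]
So $\Psi$ is continuous, and $\Psi(\theta)/\theta$ is strictly decreasing. We also have $2\le\Psi(\theta)\le5+\ln(2+\theta)$, by $w\ge1$ and by Proposition~\ref{prop:upper}(ii) applied to the instances in \eqref{eq:critlow}. Hence $\Gamma(x)$ exists and is unique, and $\Psi(x\gamma)-\gamma$ has the sign of $\Gamma(x)-\gamma$.

Fix $0<\gamma<\Gamma(x)$ and let $\theta=x\gamma$. For large $k$, the instance in \eqref{eq:critlow} has $\opt(F)>k\gamma$. Its ratio exceeds $\gamma$, and $\theta<(x/k)\,\opt(F)$, so it satisfies the assumption with $\epsilon=x/k$. Thus $\liminf_k\rho(k,x/k)\ge\Gamma(x)$.

Conversely, take instances with $k\to\infty$, $\epsilon=x/k$ and $\ap(F)=k$ whose ratios converge to $\bar\alpha=\limsup_k\rho(k,x/k)$. This limit is finite by \eqref{eq:logbound}. Fix $\theta>x\bar\alpha$. For $\rhoL$, eventually $\pi_i(0)\le\theta$ for all $i$. For $\rhoR$, fix $c>1$. Then $Q(c)\le h^{-1}(1/c)$, which tends to $1/c$ because $D(t)\le\frac1{2k(1-t)}$. Chebyshev's inequality gives $\Pr[N(c)<k]\to1$, so \eqref{eq:sigma} with $c$ close to one shows that eventually $\sigma\le\theta$. In both cases \eqref{eq:critup} gives $\bar\alpha\le\Psi(\theta)$. Letting $\theta\downarrow x\bar\alpha$ yields $\bar\alpha\le\Gamma(x)$.
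\end{proof}

\appendix
\section{Missing Proofs}\label{apx}

\begin{proof}[Proof of Lemma~\ref{lem:myerson}]
Let $\varphi_i$ be the positive part of the ironed virtual value of agent $i$. The integral in the lemma is the expected sum of the $k$ largest $\varphi_i$, so for bounded values the statement is Myerson's theorem. In general, the ironed revenue curve starts at height $\pi_i(\infty)$ at quantile $0+$. The usual integration by parts then bounds the expected payment of agent $i$ by $\pi_i(\infty)+\E[\varphi_i\mathbf 1\{i\text{ wins}\}]$. This proves ``$\le$''.

For ``$\ge$'', the seller may treat every value as capped at $H$. The right side of the lemma equals
\[
\sum_i\pi_i(0)-\int_0^\infty\E(N(c)-k)^+\dd c.
\]
As $H\to\infty$, the capped profit functions increase to $\pi_i$. By convexity, their derivatives converge almost everywhere. For every cap, the integrand is at most $\E\binom{N(c)}2\le(\sum_i\min\{1,\pi_i(0)/c\})^2$. By dominated convergence, the capped optimal revenues converge to the displayed expression.
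\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:poisson}]
Let the means be $p_i$, and assume $\lambda=ky>0$. For $s\in[0,1]$ let $N_s=X_s+\sum_iB_{i,s}$, where $X_s\sim\Poi(s\lambda)$, each $B_{i,s}$ is Bernoulli with mean $(1-s)p_i$, and all are independent. The function $f(s)=\E\min\{N_s,k\}$ satisfies $f(0)=\E\min\{N,k\}$, $f(1)=kh(y)$, and
\[
f'(s)=\sum_ip_i\big(\Pr[N_s<k]-\Pr[N_s-B_{i,s}<k]\big)=-\sum_ip_i\Pr[B_{i,s}=1,\ N_s=k].
\]
Thus $f'\le0$, which proves the first inequality.

Let $m_s=\max_j\Pr[X_s=j]$. The standard bound on Poisson point probabilities gives $m_s\le(s\lambda)^{-1/2}$ \citep{BHJ92}. Conditioning on the Bernoulli variables shows that $\sum_i\Pr[B_{i,s}=1,N_s=k]\le\lambda m_s$. The same sum is also at most $k\Pr[N_s=k]\le km_s$. Therefore
\[
f(0)-f(1)\le\bar p\min\{\lambda,k\}\int_0^1(s\lambda)^{-1/2}\dd s\le2\bar p\sqrt{\min\{\lambda,k\}}.\qedhere
\]
\end{proof}

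\begin{proof}[Proof of Corollary~\ref{cor}]
The two equivalences follow from Theorem~\ref{thm:main}(c). That part also shows that a minimizing $k$ exists and has both $1/k$ and $\epsilon k$ of order $O(\sqrt\epsilon)$. Part~(b) therefore applies. The function $\frac1{2k}+\epsilon k$ has minimum $\sqrt{2\epsilon}$ at $k=1/\sqrt{2\epsilon}$, and it is within a factor $1+o(1)$ of this minimum exactly when $k\sqrt{2\epsilon}\to1$.
\end{proof}

\subsection{Lower Bounds}\label{apx:lower}

We modify the limiting instance of \citet{JL26a}. The agents with the highest values are given a fixed size $\theta$. Their revenue then falls as the price falls, and we fill the resulting slack in \eqref{eq:feasible} with very small agents.

\begin{lemma}\label{lem:lower}
For all $k\ge1$, $\theta\in(0,1]$ and $\eta>0$, there is a triangular instance $F$ with $\pi_i(0)\le\theta$ for all $i$, and with
\[
\frac{\ap(F)}k\le1+\frac{2\theta}{\sqrt k},
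\qquad
\frac{\opt(F)}k\ge\rho_k+\frac\theta2-\frac{3\theta}{2k}-\frac{\theta^2}2-\eta.
\]
\end{lemma}

\begin{proof}
The function $M(t)=b(t)-1/(1+\theta t)$ is continuous and strictly increasing, with $M(0)=0$. Fix $\tau\in(0,1)$ and an integer $m\ge kM(\tau)/\theta$. Let $T$ consist of
\begin{itemize}
\item $\lfloor k/\theta\rfloor$ agents $(\theta,0)$, and
\item the agents $(kM(\tau)/m,\,u_j)$ for $j=1,\dots,m$, where $M(u_j)=jM(\tau)/m$.
\end{itemize}
Add fillers $(\theta,1)$ to obtain $F$.

At an inverse price $t<1$, the individual revenues sum to at most $k/(1+\theta t)+kM(t)=kb(t)$. The expected demand is thus at most $kh^{-1}(t)$, and each agent accepts with probability at most $\theta t$. Lemma~\ref{lem:poisson} gives $\ap(1/t,F)\le\frac kt(t+2\theta t/\sqrt k)$. Prices of at most one earn at most $k$, so the first bound holds.

For the second bound we apply Lemma~\ref{lem:fill}, letting $m\to\infty$ and then $\tau\uparrow1$. The term $\frac1k\sum_jr_j(1-u_j)$, summed over all of $T$, has a limit of at least
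\[
1-\frac\theta k+\int_0^1M(t)\dd t
=1-\frac\theta k+\beta_k+1-\frac{\ln(1+\theta)}\theta
\ge1+\beta_k+\frac\theta2-\frac\theta k-\frac{\theta^2}3.
\]
As $m\to\infty$, $S_T(t)$ converges to $\int_0^{\min\{t,\tau\}}u\dd M(u)\le S(t)+\theta t^2/2$. Dominated convergence applies because $g(S_T(t))/t^2\le M(\tau)^2/2$. By convexity, \eqref{eq:g} and $S\le D$,
\[
g\big(S(t)+\theta t^2/2\big)\le g(S(t))+\theta t^2\big(D(t)+\theta t^2/2\big).
\]
The integral in Lemma~\ref{lem:fill} therefore has a limit of at most
\[
\int_0^1\frac{g(S(t))}{t^2}\dd t+\frac\theta{2k}+\frac{\theta^2}6.
\]
Combining these estimates with \eqref{eq:rhobeta} proves the lemma.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:main}]
Let $x=\epsilon k$. For $x\le1/4$, apply Lemma~\ref{lem:lower} with $\theta=2x$. If $\rho_k+x-3x/k-2x^2>2$, then $\opt(F)>2k$ for small $\eta$, so the instance is $\epsilon$-large. In that case, letting $\eta\to0$ gives
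\begin{equation}\label{eq:lower}
\rhoL(k,\epsilon)\ge\frac{\rho_k+x-3x/k-2x^2}{1+4x/\sqrt k}\ge\rho_k+x-O\Big(\frac x{\sqrt k}+x^2\Big).
\end{equation}

For fixed $k$, the condition holds for all small $\epsilon$ because $\rho_k>2$. This proves the lower bound in part~(a). By monotonicity, $\rhoL(k,\epsilon)\ge\rho_k$ for every $\epsilon$. The condition also holds whenever $k\ge6$ and $x\le1/4$. Together with Proposition~\ref{prop:moments}, this proves the lower bound in part~(b).

For part~(c), the estimates in part~(a) give $\rhoL(k,\epsilon)-2\ge\rho_k-2=\Omega(1/k)$ for all $k\ge1$. It remains to show that $\rhoL(k,\epsilon)-2=\Omega(\ln(1+x))$. By \eqref{eq:lower} and monotonicity, there are constants $k_1$ and $x_1>0$ such that $\rhoL(k,\epsilon)-2\ge\frac12\min\{x,x_1\}$ for $k\ge k_1$. This covers $k\ge k_1$ and $x\le e^4$. For $x\ge e^4$, Example~\ref{ex} gives $\rhoL(k,\epsilon)-2\ge\frac12\ln x$. For $k<k_1$ we have $x<k_1$, and the bound $\Omega(1/k)$ suffices. Example~\ref{ex} with $x=k$ gives $\rhoL(k,1)\ge\ln k$.

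Finally, the only agents with unbounded values are those with $u=0$. Capping their values at $H$ keeps them triangular and raises neither $\ap(F)$ nor any $\pi_i$. By the proof of Lemma~\ref{lem:myerson}, the capped optimal revenue converges to $\opt(F)$ as $H\to\infty$. Since $\opt(F)>2k$ is strict, the capped instance is still $\epsilon$-large for large $H$. The lower bounds therefore hold for regular distributions with bounded support.
\end{proof}

\end{document}
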